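\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mbZ}{{\mathbb Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\Cp}{{\rm Cap}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\sign}{{\rm sign}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corl}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]

\begin{document}
\title{On stable and skew stable limits of random walks perturbed on an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
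Dong, Iksanov and Pilipenko (2023) found scaling limits of a random walk which is attracted to a symmetric $\alpha$-stable process and is perturbed at one point. We let the perturbation act on an arbitrary set of integers, which may be infinite and may vary with the scale. For every distribution of the perturbed jumps, we show that the stable limit survives if, and only if, a certain capacity of the set is small. The capacity is of Riesz type for heavy-tailed jumps and is a nonlinear capacity of Wolff type for jumps with a drift. We also construct a skew stable process whose membrane is any compact set of zero Lebesgue measure. When the tail index of the perturbed jumps is below $\alpha-1$, we determine all the sets that produce this process in the limit.
\end{abstract}

\noindent Key words: capacity; functional limit theorem; perturbed random walk; skew stable L\'evy process; Wolff potential

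\noindent 2020 Mathematics Subject Classification: Primary: 60F17; Secondary: 60G50, 60G52, 31C15

\section{Introduction}\label{sec:Intro}

Let $\xi$ be an integer-valued random variable with zero mean whose support generates the group $\mbZ$, and let $S_\xi(n)$ be the sum of $n$ independent copies of $\xi$. The symbol $\Rightarrow$ stands for weak convergence in the Skorokhod space $D:=D[0,\infty)$ with the $J_1$-topology. Our standing assumption is that
\begin{equation}\label{eq:stable}
\Big(\frac{S_\xi(\lfloor vt\rfloor)}{a(v)}\Big)_{t\geq 0}~\Rightarrow~U_\alpha,\quad v\to\infty,
\end{equation}
where $U_\alpha$ is a nondegenerate strictly stable L\'evy process of index $\alpha\in(1,2]$ with $\me\eee^{\ii\theta U_\alpha(t)}=\eee^{-t\Psi(\theta)}$. The function $a$ is then regularly varying of index $1/\alpha$. We speak of the {\it symmetric case} when $\alpha<2$ and $\Psi(\theta)=|\theta|^\alpha$. The distribution of $\xi$ itself need not be symmetric in this case.

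Take another integer-valued random variable $\eta$ and a set $A\subset\mbZ$. The {\it random walk with membrane $A$} is the Markov chain $X$ with transition probabilities
\begin{equation}\label{eq:chain}
\mmp\{X(n+1)=j\ |\ X(n)=i\}=\begin{cases}\mmp\{\xi=j-i\},& i\notin A,\\ \mmp\{\eta=j-i\},& i\in A.\end{cases}
\end{equation}
The problem is to decide whether the membrane is felt on the scale of \eqref{eq:stable} and, if it is, to find the new limit.

For $\xi$ with finite variance, a finite membrane with integrable jumps leads to a skew Brownian motion. This was discovered by Harrison and Shepp \cite{HS} and extended in \cite{IP16,PP}, among other papers. The monograph \cite{IMPS} and the survey \cite{Pil} cover this theory. Finitely many impurities in higher dimensions are treated in \cite{PS}.

In the symmetric case the role of the skew Brownian motion is played by the skew stable L\'evy process $U_{\alpha,\beta}$, $\beta\in(0,\alpha-1)$, of Iksanov and Pilipenko \cite{IP23}. This is the Feller process with resolvent
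\begin{equation}\label{eq:RES}
R_\lambda f(x)=V_\lambda f(x)+\frac{\int_\mr V_\lambda f(y)\eta^\ast(\dd y)}{\lambda\int_\mr V_\lambda 1(y)\eta^\ast(\dd y)}\,\me_x\eee^{-\lambda\sigma_0}.
\end{equation}
Here $\sigma_0$ is the time at which $U_\alpha$ hits $0$, $V_\lambda$ is the resolvent of $U_\alpha$ killed at $\sigma_0$, and $\eta^\ast(\dd y)=(c_-\1_{\{y<0\}}+c_+\1_{\{y>0\}})|y|^{-1-\beta}\dd y$. Dong, Iksanov and Pilipenko obtained it from random walks, see Theorem 2.1 in \cite{DIP}.

\begin{prop}\label{prop:DIP}
Consider the symmetric case with $\mmp\{\eta=0\}<1$. Let $X_v$ be random walks with membrane $\{0\}$ such that $X_v(0)/a(v)\to x$ in probability.

\noindent (a) If $\eta$ is attracted to a $\beta$-stable distribution with $\beta<\alpha-1$, then $X_v(\lfloor v\,\cdot\rfloor)/a(v)$ converges weakly on $D$ to $U_{\alpha,\beta}$ started at $x$, where $c_\pm=\lim_{r\to\infty}\mmp\{\pm\eta>r\}/\mmp\{|\eta|>r\}$.

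\noindent (b) If $\me|\eta|<\infty$, or $\eta$ is attracted to a $\beta$-stable distribution with $\beta\in(\alpha-1,1)$, then the limit is $x+U_\alpha$.
\end{prop}

In Section 6 of \cite{Pil} it is conjectured that the limit is also $x+U_\alpha$ when $\beta=\alpha-1$.

The purpose of this paper is to find all the membranes for which each of the two conclusions of Proposition \ref{prop:DIP} holds. The membrane may be infinite, may depend on $v$ and need not have any regularity. For conclusion (b) we also drop all assumptions on $\eta$. The answers explain the threshold $\alpha-1$. A heavy-tailed perturbation is felt when the membrane has positive capacity with respect to a stable process of index $\alpha-\beta$, and a single point has positive capacity precisely when $\alpha-\beta>1$.

\section{Main results}\label{sec:main}

For each $v>0$, let $A_v$ be an arbitrary subset of $\mbZ$ and $X_v$ a random walk with membrane $A_v$. We always assume that $X_v(0)/a(v)$ converges in probability to some $x\in\mr$, and we put
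\[
Z_v(t):=\frac{X_v(\lfloor vt\rfloor)}{a(v)},\quad t\geq 0,\qquad A_v^M:=A_v\cap[-Ma(v),Ma(v)],\quad M>0.
\]
Conclusion (b) of Proposition \ref{prop:DIP} reads
\begin{equation}\label{eq:inv}
Z_v~\Rightarrow~x+U_\alpha,\quad v\to\infty.
\end{equation}

Measures are finite and nonnegative unless they are called signed. We write $\|\mu\|$ for the total variation of $\mu$ and $\hat\mu(\theta):=\int\eee^{\ii\theta y}\mu(\dd y)$. Measures on $\mbZ$ are identified with functions. Denote by $\psi$ and $\varphi$ the characteristic functions of $\xi$ and $\eta$. Define a real-valued kernel, which may change sign, by
\[
K_v(y):=\frac1{2\pi}\int_{-\pi}^{\pi}\eee^{-\ii\theta y}\,\frac{1+v(1-\varphi(\theta))}{1+v(1-\psi(\theta))}\,\dd\theta,\quad y\in\mbZ,
\]
and the capacity of a finite set $B\subset\mbZ$ by
\[
\Cp_v(B):=\sup\big\{\|\mu\|:\ \mu\text{ is a measure on }B\text{ and }K_v*\mu\leq 1\text{ on }\mbZ\big\}.
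\]
Our first result needs nothing beyond \eqref{eq:stable}.

\begin{thm}\label{thm:cap}
For any $\eta$ and any sets $A_v$, relation \eqref{eq:inv} holds if, and only if,
\begin{equation}\label{eq:crit}
\lim_{v\to\infty}\frac{v}{a(v)}\,\Big|\varphi\Big(\frac{\theta}{a(v)}\Big)-\psi\Big(\frac{\theta}{a(v)}\Big)\Big|\,\Cp_v(A_v^M)=0
\end{equation}
for all $M>0$ and $\theta\in\mr$.
\end{thm}

In particular, the validity of \eqref{eq:inv} does not depend on $x$ and is inherited by subsets of $A_v$.

\begin{remk}
Let us recover the finite mean part of Proposition \ref{prop:DIP}(b). As $v\to\infty$, the numbers $\frac1{2\pi}\int_{-\pi}^\pi\frac{v(1-\eee^{\ii\theta y})}{1+v(1-\psi(\theta))}\dd\theta$, which are nonnegative, converge to values of the potential kernel of $S_\xi$. In the symmetric case these values are positive for $y\neq0$, see Sections 29 and 30 in \cite{Spitzer}. By Fatou's lemma $\liminf_{v\to\infty}K_v(0)>0$, so that $\Cp_v(\{0\})$ is bounded. If $\me|\eta|<\infty$, the expression in \eqref{eq:crit} is therefore $O(v/a(v)^2)=o(1)$.
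\end{remk}

Next we put \eqref{eq:crit} into a geometric form. We consider the symmetric case and two kinds of perturbations, those with heavy tails and those with a drift.

\smallskip
\noindent {\bf (T)} The variable $\eta$ is attracted to a $\beta$-stable distribution with $\beta\in(0,\alpha)\setminus\{1\}$, and $\me\eta=0$ if $\beta>1$. Here we put
\[
p:=1,\qquad \kappa(r):=\frac{\mmp\{|\eta|>r\}}{r\,\mmp\{|\xi|>r\}},\quad r\geq1.
\]

\noindent {\bf (D)} For some $\ve,b>0$, we have $\me|\eta|^{1+\ve}<\infty$, $\me\eta\neq0$ and $\mmp\{\pm\xi>r\}=br^{-\alpha}+O(r^{-\alpha-\ve})$ as $r\to\infty$. Here we put
\[
p:=2,\qquad\beta:=1,\qquad\kappa(r):=r^{\alpha-2},\quad r\geq1.
\]
In both cases $\kappa$ is regularly varying of index $-d$, where $d:=1+\beta-\alpha<1$. For a finite set $B\subset\mbZ$, put
\[
J_v(B):=\min_\mu\sum_{j\geq0:\,2^j\leq a(v)}\ \sum_{y\in B}\mu(y)\Big(\frac{\kappa(2^j)}{\kappa(a(v))}\,\mu[y-2^j,y+2^j]\Big)^p,
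\]
the minimum being taken over the probability measures on $B$, and $J_v(\varnothing):=\infty$.

\begin{thm}\label{thm:geom}
Consider the symmetric case and assume (T) or (D). Then \eqref{eq:inv} holds if, and only if, $\lim_{v\to\infty}J_v(A_v^M)=\infty$ for all $M>0$.
\end{thm}

For a nonempty compact set $F\subset\mr$, we denote its discretization by $F_v:=\{\lfloor a(v)z\rfloor:z\in F\}$.

\begin{corl}\label{cor:ex}
Under the assumptions of Theorem \ref{thm:geom}, put $\mathcal N(v):=J_v(\{0\})^{1/p}$.

\noindent (a) The function $\mathcal N$ diverges to $\infty$ if $\beta\geq\alpha-1$ and stays bounded otherwise. Relation \eqref{eq:inv} holds if $\#A_v^M=o(\mathcal N(v))$ for all $M$. It fails if, for some $c,M>0$ and all large $v$, the set $A_v^M$ contains $n_v\geq c\,\mathcal N(v)$ points whose mutual distances are at least $ca(v)/n_v$.

\noindent (b) Assume that $\kappa(r)\asymp r^{-d}$ and $A_v=F_v$. Then \eqref{eq:inv} holds if, and only if, every probability measure $\mu$ on $F$ satisfies
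\begin{equation}\label{eq:wolff}
\int_0^1\int_F\Big(\frac{\mu[z-r,z+r]}{r^{d}}\Big)^p\mu(\dd z)\frac{\dd r}{r}=\infty.
\end{equation}
\end{corl}

The choice $A_v=\{0\}$ in part (a) gives the rest of Proposition \ref{prop:DIP}(b) and confirms the conjecture from \cite{Pil}. If $\kappa(r)\asymp r^{-d}$, then $\mathcal N(v)\asymp a(v)^d$ for $d>0$ and $\mathcal N(v)\asymp\log v$ for $d=0$. For instance, under (D) a drift acting on the set of perfect squares leaves the limit unchanged if, and only if, $\alpha<3/2$.

For $d>0$, the critical Hausdorff dimension of $F$ in part (b) is $d$. Under (T), condition \eqref{eq:wolff} says that $F$ is polar for the symmetric $(\alpha-\beta)$-stable process. Under (D), by Wolff's inequality (Section 4.5 in \cite{AH}), it says that the nonlinear Riesz capacity $C_{\frac23(\alpha-1),\frac32}$ of $F$ vanishes.

We now turn to conclusion (a) of Proposition \ref{prop:DIP}. Under (T), the limit
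\[
\Phi(\theta):=\lim_{r\to\infty}\frac{1-\varphi(\theta/r)}{\mmp\{|\eta|>r\}}
\]
exists locally uniformly. It is the exponent of a strictly $\beta$-stable process with L\'evy measure $\beta\eta^\ast$, and ${\rm Re}\,\Phi(\theta)$ is a positive multiple of $|\theta|^\beta$. Let $u_\lambda$ be the density of $\int_0^\infty\eee^{-\lambda t}\mmp\{U_\alpha(t)\in\cdot\}\dd t$. Let $\mathcal M(F)$ be the set of measures $\mu$ on $F$ with $\int_\mr|\hat\mu(\theta)|^2(1+|\theta|)^{\beta-\alpha}\dd\theta<\infty$.

\begin{thm}\label{thm:skew}
Consider the symmetric case and assume (T). Let $F$ be a nonempty compact set of zero Lebesgue measure.

\noindent (a) For $\lambda>0$ and $x\in\mr$, there is a unique $\nu=\nu_{\lambda,x}\in\mathcal M(F)$ such that
\begin{equation}\label{eq:balayage}
\frac1{2\pi}\int_\mr\frac{\Phi(\theta)\hat\nu(\theta)\overline{\hat\mu(\theta)}}{\lambda+|\theta|^\alpha}\,\dd\theta=\int_Fu_\lambda(z-x)\mu(\dd z)\quad\text{for all }\mu\in\mathcal M(F).
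\end{equation}
There is a Feller process $U^F_{\alpha,\beta}$ on $\mr$ determined by
\begin{equation}\label{eq:resF}
\int_0^\infty\eee^{-\lambda t}\,\me_x\exp\big(\ii\theta U^F_{\alpha,\beta}(t)\big)\dd t=\frac{\eee^{\ii\theta x}-\Phi(\theta)\hat\nu_{\lambda,x}(\theta)}{\lambda+|\theta|^\alpha}.
\end{equation}
It coincides with $U_\alpha$ if, and only if, $\mathcal M(F)=\{0\}$. If $\beta<\alpha-1$, then $U^{\{0\}}_{\alpha,\beta}$ is the skew stable L\'evy process $U_{\alpha,\beta}$.

\noindent (b) Let $\beta<\alpha-1$. Then $Z_v$ converges weakly on $D$ to $U^F_{\alpha,\beta}$ started at $x$ if, and only if,
\begin{equation}\label{eq:kur}
\lim_{v\to\infty}\dist(z,A_v/a(v))=\dist(z,F)\quad\text{for all }z\in\mr.
\end{equation}

\noindent (c) Let $\beta\geq\alpha-1$, $\kappa(r)\asymp r^{-d}$ and $A_v=F_v$. Then $Z_v$ converges weakly on $D$ to $U^F_{\alpha,\beta}$ started at $x$.
\end{thm}

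Taking $F=\{0\}$ in part (b), we see that Proposition \ref{prop:DIP}(a) extends to a fixed membrane $A$ if, and only if, $A$ is finite and nonempty. By part (c), skew stable processes also exist for $\beta\geq\alpha-1$, for example on Cantor sets of dimension larger than $d$.

Two questions are left aside. When $\beta\geq\alpha-1$ and \eqref{eq:crit} fails, we identify the limit only in the setting of Theorem \ref{thm:skew}(c). Also, the geometric form of the criterion for a drift is proved only under the power-type error bounds in (D), although Theorem \ref{thm:cap} applies without them.

As in \cite{DIP,IP23}, we work with resolvents, and the Poissonization is taken from \cite{DIP}. The decomposition of paths at the visits to $0$ used in those papers is replaced by a convolution equation for the time spent on the membrane, which we pair with the same equation for the reflected membrane. Under (D) the kernel $K_v$ is close to an odd Riesz kernel. There we use the symmetrization method of Melnikov and Verdera \cite{MV}, which Prat \cite{Prat} adapted to such kernels. A pointwise identity of the kind we use appears in \cite{PT}. Mateu, Prat and Verdera \cite{MPV} proved that the capacity defined by two-sided bounds on odd Riesz potentials is a Wolff capacity. We only have a one-sided bound and a perturbed kernel, so we prove the required version from scratch. The passage to the limit in Theorem \ref{thm:skew} follows the pattern of Mosco convergence \cite{Mosco}.

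\section{Auxiliary results}\label{sec:aux}

From now on we write $a$ for $a(v)$ and take $M\geq1$. The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on the distributions of $\xi$ and $\eta$ and on fixed parameters such as $M$ and $\lambda$, but not on $v$, the membranes or the measures involved. The symbol $\asymp$ is understood accordingly, and all estimates are asserted for large $v$. For functions on $\mbZ$ we put $\langle f,g\rangle:=\sum_yf(y)g(y)$ and $\check f(y):=f(-y)$. Finally,
\[
\Psi_v(\theta):=v(1-\psi(\theta/a)),\qquad\Phi_v(\theta):=v(1-\varphi(\theta/a)).
\]
Both functions have nonnegative real parts, and $\Psi_v\to\Psi$ locally uniformly.

The following is a special case of Proposition 3.3 in \cite{DIP}. We denote by $C_0(\mr)$ the space of continuous functions vanishing at infinity.

\begin{prop}\label{prop:res}
Let $Y$ be a Feller process on $\mr$ with resolvent $R_\lambda$. Let $Y^{(n)}$ be continuous-time Markov chains with bounded jump rates on countable sets $G_n\subset\mr$, with resolvents $R_\lambda^{(n)}$. Assume that $Y^{(n)}(0)$ converges in distribution to $Y(0)$ and that $\sup_{G_n}|R_\lambda^{(n)}f-R_\lambda f|\to0$ for all $f\in C_0(\mr)$ and $\lambda>0$. Then $Y^{(n)}\Rightarrow Y$.
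\end{prop}

Let $N$ be an independent Poisson process of unit intensity, and put $Y_v(t):=X_v(N(vt))$. The processes $Z_v$ and $Y_v/a$ differ by a piecewise linear time change that tends to the identity locally uniformly. Hence they have the same weak limits. We denote by $R^v_\lambda$ the resolvent of $Y_v/a$.

We shall use two standard ways of localizing. First, the walks with membranes $A_v$ and $A_v^M$ can be coupled so that they agree until they leave $[-Ma,Ma]$. Therefore, if the rescaled walks with membranes $A_v^M$ converge on $D$ to the same process for all large $M$, then $Z_v$ converges to this process too.

Second, suppose that $Y_v/a\Rightarrow Y$. Let $\tau$ be the first time at which a path or its left limit has absolute value at least $L$. For all but countably many $L$, the time $\tau$ and the path stopped at $\tau$ are a.s.\ continuous functionals of $Y$ (Propositions VI.2.11 and VI.2.12 in \cite{JS}). We call such $L$ {\it regular}. For regular $L$ and bounded continuous $f$, the expectations $\me\int_0^\tau\eee^{-t}f(Y_v(t)/a)\dd t$ and $\me\eee^{-\tau}f(Y_v(\tau)/a)$ converge to the corresponding expectations for $Y$.

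Put $u_{v,\lambda}(y):=\int_0^\infty\eee^{-\lambda t}\mmp\{S_\xi(N(vt))=y\}\dd t$, so that $\hat u_{v,\lambda}=1/(\lambda+v(1-\psi))$. The function $u_\lambda$ belongs to $C_0(\mr)$. It is strictly positive, because so are the stable densities of index $\alpha>1$.

\begin{lem}\label{lem:green}
For $\lambda>0$, we have $|\lambda+\Psi_v(\theta)|\geq c(1+|\theta|)^{(1+\alpha)/2}$ whenever $|\theta|\leq\pi a$, and
\[
\lim_{v\to\infty}\sup_{y\in\mbZ}|a\,u_{v,\lambda}(y)-u_\lambda(y/a)|=0.
\]
\end{lem}
\begin{proof}
The function $|1-\psi|$ is regularly varying at $0$ of index $\alpha$ and has no other zeros in $[-\pi,\pi]$. Since $|\lambda+\Psi_v|\geq\max(\lambda,|\Psi_v|)$, the inequality follows from Potter's bound (Theorem 1.5.6 in \cite{BGT}). The limit relation then follows by Fourier inversion and dominated convergence.
\end{proof}

Given $\lambda>0$ and a stopping time $\tau\leq\infty$ of $Y_v$, consider the measure
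\[
y\mapsto\me\int_0^\tau\eee^{-\lambda t}\1_{\{Y_v(t)=y\}}\dd t.
\]
Denote by $\nu$ its restriction to $A_v$ and by $m$ its restriction to $\mbZ\setminus A_v$. Put
\[
\chi(y):=\mmp\{Y_v(0)=y\}-\me\eee^{-\lambda\tau}\1_{\{Y_v(\tau)=y\}}.
\]

\begin{lem}\label{lem:basic}
For all $\theta\in\mr$,
\begin{equation}\label{eq:fourier}
(\lambda+\Psi_v(\theta))\,\hat m(\theta/a)+(\lambda+\Phi_v(\theta))\,\hat\nu(\theta/a)=\hat\chi(\theta/a).
\end{equation}
Consequently,
\begin{equation}\label{eq:conv}
m+K_{v/\lambda}*\nu=u_{v,\lambda}*\chi.
\end{equation}
In particular, $K_{v/\lambda}*\nu=u_{v,\lambda}*\chi$ on $A_v$, and $K_{v/\lambda}*\nu\leq C/a$ on $\mbZ$.
\end{lem}
\begin{proof}
The generator of $Y_v$ multiplies the function $y\mapsto\eee^{\ii\theta y/a}$ by $-\Psi_v(\theta)$ outside $A_v$ and by $-\Phi_v(\theta)$ on $A_v$. Thus \eqref{eq:fourier} is Dynkin's formula. Dividing it by $\lambda+\Psi_v$ and inverting the Fourier transform gives \eqref{eq:conv}. The last claims hold because $m$ is nonnegative and vanishes on $A_v$, and $u_{v,\lambda}\leq C/a$.
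\end{proof}

For a finite set $B$, let $\nu_B$ be the measure $a\nu$ that corresponds to the membrane $B$, the starting point $0$, $\lambda=1$ and $\tau=\infty$. If $B\subset[-Ma,Ma]$, then by Lemmas \ref{lem:green} and \ref{lem:basic}
\begin{equation}\label{eq:nuB}
K_v*\nu_B\leq C\quad\text{on }\mbZ,\qquad K_v*\nu_B\geq c\quad\text{on }B.
\end{equation}

\begin{lem}\label{lem:dual}
(a) If a measure $\rho$ on $\mbZ$ satisfies $K_v*\rho\geq t>0$ on a finite set $B$, then $\Cp_v(-B)\leq\|\rho\|/t$.

\noindent (b) For $B\subset[-Ma,Ma]$, we have $\|\nu_B\|\asymp\Cp_v(B)\asymp\Cp_v(-B)$.
\end{lem}
\begin{proof}
If $\mu$ is a measure on $-B$ with $K_v*\mu\leq1$, then
\[
t\|\mu\|\leq\langle\check\mu,K_v*\rho\rangle=\langle K_v*\mu,\check\rho\rangle\leq\|\rho\|.
\]
This proves (a). Part (a) and \eqref{eq:nuB} give $c\,\Cp_v(-B)\leq\|\nu_B\|\leq C\,\Cp_v(B)$. It remains to apply the same inequalities to $-B$.
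\end{proof}

For a measure $\mu$ on $\mr$, put $Q_\mu(r):=\int\mu[y-r,y+r]\mu(\dd y)$. The next lemma is a form of Esseen's concentration inequality.

\begin{lem}\label{lem:fejer}
For all $r>0$, with absolute constants,
\[
Q_\mu(2r)\asymp Q_\mu(r)\asymp r\int_{|\theta|\leq1/r}|\hat\mu(\theta)|^2\dd\theta.
\]
\end{lem}
\begin{proof}
Put $I_n:=[nr,(n+1)r)$. For every $k\in\mbZ$, we have $\sum_n\mu(I_n)\mu(I_{n+k})\leq\sum_n\mu(I_n)^2\leq Q_\mu(r)$. This gives the first relation. It also shows that
\[
T(r):=r\int_\mr(1-r|\theta|)_+|\hat\mu(\theta)|^2\dd\theta=\iint\mathcal F\Big(\frac{y-z}{r}\Big)\mu(\dd y)\mu(\dd z)\asymp Q_\mu(r),
\]
because the Fej\'er kernel $\mathcal F(t):=2(1-\cos t)/t^2$ satisfies $c\1_{\{|t|\leq1\}}\leq\mathcal F(t)\leq C/(1+t^2)$. Finally, $r\int_{|\theta|\leq1/r}|\hat\mu|^2$ lies between $T(r)$ and $4T(r/2)$.
\end{proof}

For a measure $\mu$ on $\mbZ$, put $\mathcal E_v(\mu):=\int_{-\pi}^\pi|\hat K_v(\theta)|\,|\hat\mu(\theta)|^2\dd\theta$.

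\begin{lem}\label{lem:sector}
Consider the symmetric case and assume that $|{\rm Im}\,\varphi|\leq C\,{\rm Re}(1-\varphi)$ on $\mr$.

\noindent (a) If $\mu$ is a measure with $K_v*\mu\leq t$ on $\mbZ$, then $\mathcal E_v(\mu)\leq Ct\|\mu\|$.

\noindent (b) For nonempty $B\subset[-Ma,Ma]$, we have $\Cp_v(B)\asymp1/\min_\mu\mathcal E_v(\mu)$, the minimum being taken over the probability measures on $B$.
\end{lem}
\begin{proof}
(a) We construct a summable function $w\geq0$ on $\mbZ$, independent of $v$, such that ${\rm Re}(\hat w\hat K_v)\geq c|\hat K_v|$. The claim then follows from Parseval's identity:
\[
\frac{c}{2\pi}\mathcal E_v(\mu)\leq\langle\mu,w*K_v*\mu\rangle\leq t\|w\|\,\|\mu\|.
\]

By assumption, $|\arg(1+v(1-\varphi))|\leq\pi/2-3\ve$ for some $\ve>0$ and all $v$. The function $\omega:=\arg(1-\psi)$, with $\omega(0):=0$, is odd and continuous on the circle. Its continuity at $0$ is due to the symmetry of $U_\alpha$. The argument of $1+v(1-\psi)$ lies between $0$ and $\omega$, and converges to $\omega$ uniformly away from $0$. For large $v$ it thus differs from $\omega$ by at most $\ve$ everywhere.

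Approximating $\eee^{\ii\omega}$ uniformly by its Fej\'er means, we find a real-valued and finitely supported $w_1$ with $|\hat w_1|\geq1/2$ and $|\arg(\hat w_1\eee^{-\ii\omega})|\leq\ve$. Then $|\arg(\hat w_1\hat K_v)|\leq\pi/2-\ve$, whence ${\rm Re}(\hat w_1\hat K_v)\geq c|\hat K_v|$.

Choose $\delta\in(0,\pi)$ so small that $|\omega|\leq\ve$ on $[-\delta,\delta]$ and $w_2(y):=\mathcal F(\delta y)$ is positive on the support of $w_1$. On $[-\pi,\pi]$, the function $\hat w_2$ is nonnegative and vanishes outside $[-\delta,\delta]$. On $[-\delta,\delta]$ we have ${\rm Re}\,\hat K_v\geq0$. Hence $w:=w_1+Cw_2$ has the required properties if $C$ is large.

(b) If $\mu\neq0$ and $K_v*\mu\leq1$, then $\mathcal E_v(\mu/\|\mu\|)\leq C/\|\mu\|$ by part (a). This is the upper bound for the capacity. Conversely, let $\mu$ be a probability measure on $B$. By \eqref{eq:nuB}, the Cauchy--Schwarz inequality, part (a) and Lemma \ref{lem:dual},
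\[
c\leq\langle\mu,K_v*\nu_B\rangle^2\leq\mathcal E_v(\mu)\mathcal E_v(\nu_B)\leq C\mathcal E_v(\mu)\,\Cp_v(B).\qedhere
\]
\end{proof}

The assumption on $\varphi$ in Lemma \ref{lem:sector} holds for every symmetric $\eta$. It also holds under (T). Indeed, near $0$ it follows from the definition of $\Phi$, and ${\rm Re}(1-\varphi)$ vanishes only at the periods of $\varphi$.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:cap}}

Condition \eqref{eq:crit} says that $|\Phi_v(\theta)-\Psi_v(\theta)|\,\Cp_v(A_v^M)/a\to0$. We shall use \eqref{eq:fourier} in the form
\begin{equation}\label{eq:fourier2}
(\lambda+\Psi_v(\theta))(\hat m+\hat\nu)(\theta/a)-\hat\chi(\theta/a)=(\Psi_v(\theta)-\Phi_v(\theta))\,\hat\nu(\theta/a).
\end{equation}

\noindent {\sc Sufficiency}. By localization we may assume that $A_v\subset[-Ma,Ma]$. Take $\tau=\infty$ and any starting point. For $\lambda=1$, Lemma \ref{lem:basic} and the definition of the capacity give $\|\nu\|\leq C\,\Cp_v(A_v)/a$. The same bound holds for every $\lambda>0$, since by the resolvent equation $\sup R^v_\lambda f\leq\max(1,\lambda^{-1})\sup R^v_1f$ for bounded $f\geq0$.

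Put $f_\theta(z):=\eee^{\ii\theta z}$. Relations \eqref{eq:fourier2} and \eqref{eq:crit} yield
\[
\lim_{v\to\infty}\sup_{z\in a^{-1}\mbZ}\Big|R^v_\lambda f_\theta(z)-\frac{f_\theta(z)}{\lambda+\Psi(\theta)}\Big|=0,\quad\theta\in\mr.
\]
The supremum never exceeds $2/\lambda$, so we can integrate in $\theta$ against any integrable function. Thus $R_\lambda^vf$ converges uniformly to the resolvent of $U_\alpha$ applied to $f$ whenever $f$ is the Fourier transform of an integrable function. Such $f$ are dense in $C_0(\mr)$, and \eqref{eq:inv} follows from Proposition \ref{prop:res}.

\smallskip
\noindent {\sc Necessity}. Assume \eqref{eq:inv} and fix $M$. Choose a regular $L>M+|x|$ so large that
\begin{equation}\label{eq:L}
\min_{|z|\leq M}u_1(z-x)>\sup_{|z|\geq L-M}u_1(z).
\end{equation}
Take $\lambda=1$, let $\tau$ be the exit time of $Y_v$ from $(-La,La)$, and put $n_v:=\|\nu\|\leq1$. By Lemma \ref{lem:green} and \eqref{eq:L}, $u_{v,1}*\chi\geq c/a$ on $[-Ma,Ma]$. Hence $K_v*\nu\geq c/a$ on $A_v^M$, and Lemma \ref{lem:dual} gives $\Cp_v(A_v^M)\leq Can_v$. It therefore suffices to prove that
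\begin{equation}\label{eq:nv}
\lim_{v\to\infty}n_v(\Phi_v(\theta)-\Psi_v(\theta))=0,\quad\theta\in\mr.
\end{equation}

Since $L$ is regular, the left-hand side of \eqref{eq:fourier2} converges to the same expression for $x+U_\alpha$. The latter is zero by Dynkin's formula. Thus
\begin{equation}\label{eq:prod}
\lim_{v\to\infty}(\Phi_v(\theta)-\Psi_v(\theta))\,\hat\nu(\theta/a)=0,\quad\theta\in\mr.
\end{equation}
From any sequence $v\to\infty$ with $n_v>0$ extract a subsequence along which $n_v\to n$ and the images of $\nu/n_v$ under $y\mapsto y/a$ converge weakly to a probability measure $\rho$ on $[-L,L]$. The function $\hat\rho$ is entire and $\hat\rho(0)=1$. By \eqref{eq:prod}, $n_v\Phi_v\to n\Psi$ outside a closed discrete set that does not contain $0$.

The functions $\exp(-n_v\Phi_v)$ are characteristic functions. Their convergence near $0$ makes the corresponding distributions tight, and by continuity every limit point has characteristic function $\exp(-n\Psi)$. So the convergence is locally uniform on $\mr$. Taking continuous logarithms we obtain $n_v\Phi_v\to n\Psi$ everywhere. This proves \eqref{eq:nv}.

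The proof of Theorem \ref{thm:cap} is complete.

\subsection{Proof of Theorem \ref{thm:geom}}

The function $r\mapsto r\kappa(r)$ is regularly varying of index $\alpha-\beta>0$. Under (T) or (D), for each fixed $\theta\neq0$,
\[
|\Phi_v(\theta)-\Psi_v(\theta)|\asymp|\Phi_v(\theta)|\asymp a\kappa(a)\to\infty.
\]
In view of Theorem \ref{thm:cap}, it is enough to show that, for nonempty $B\subset[-Ma,Ma]$,
\begin{equation}\label{eq:capJ}
\kappa(a)\,\Cp_v(B)\asymp J_v(B)^{-1/p}.
\end{equation}
We first record a bound for the measure $\nu$ of Lemma \ref{lem:basic}. If $\nu$ is concentrated on $[-Ma,Ma]$, then $|\hat\nu(1/(Ma))|\geq\|\nu\|\cos1$. Using \eqref{eq:fourier} with $\theta=1/M$ we obtain
\begin{equation}\label{eq:mass}
\|\nu\|\leq\frac{C}{a\kappa(a)}.
\end{equation}

\noindent {\sc Proof of \eqref{eq:capJ} under (T)}. For $|\theta|\leq\pi$, put
\[
\ell_v(\theta):=\sum_{j\geq0:\,2^j\leq a}2^j\kappa(2^j)\1_{\{|\theta|\leq\pi2^{-j}\}}.
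\]
By regular variation, $\ell_v(\theta)\asymp r\kappa(r)$ with $r=\min(a,\pi/|\theta|)$. Near $0$ we have $|1-\varphi(\theta)|\asymp\mmp\{|\eta|>1/|\theta|\}$ and $|1-\psi(\theta)|\asymp\mmp\{|\xi|>1/|\theta|\}$. Also, $|1+z|\asymp1+|z|$ when ${\rm Re}\,z\geq0$. It follows that, for a small fixed $\delta>0$,
\begin{equation}\label{eq:symbol}
|\hat K_v|\leq C\ell_v\ \text{ on }[-\pi,\pi],\qquad|\hat K_v(\theta)|\geq c\ell_v(\theta)\ \text{ for }\frac1{2Ma}\leq|\theta|\leq\delta.
\end{equation}

Let $\mu$ be a probability measure on $B$. We check that the two remaining ranges of $\theta$ can be ignored in $\int\ell_v|\hat\mu|^2$. For $|\theta|\leq1/(Ma)$ we have $|\hat\mu|\asymp1$ and $\ell_v\asymp a\kappa(a)$. So the contribution of $|\theta|\leq1/(2Ma)$ is at most a constant times that of $1/(2Ma)\leq|\theta|\leq1/(Ma)$. Further, $\ell_v\leq C$ for $|\theta|\geq\delta$, $\ell_v\geq\kappa(1)$ everywhere, and $\int_{-\pi}^\pi|\hat\mu|^2\leq C\int_{-\delta}^\delta|\hat\mu|^2$ by Lemma \ref{lem:fejer}. So the contribution of $|\theta|\geq\delta$ is at most a constant times that of $|\theta|\leq\delta$. By \eqref{eq:symbol} and Lemma \ref{lem:fejer},
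\[
\mathcal E_v(\mu)\asymp\int_{-\pi}^\pi\ell_v(\theta)|\hat\mu(\theta)|^2\dd\theta\asymp\sum_{j\geq0:\,2^j\leq a}\kappa(2^j)Q_\mu(2^j).
\]
The minimum of the right-hand side is $\kappa(a)J_v(B)$, and \eqref{eq:capJ} follows from Lemma \ref{lem:sector}(b).

\smallskip
\noindent {\sc Proof of \eqref{eq:capJ} under (D)}. Now $d=2-\alpha\in(0,1)$ and $v\asymp a^\alpha$. Put $H(y):=\sign(y)|y|^{-d}$ for $y\neq0$ and $H(0):=0$. Throughout this proof $\nu:=\nu_B$. By Lemma \ref{lem:dual} and \eqref{eq:mass},
\begin{equation}\label{eq:massD}
\Cp_v(B)\asymp\|\nu\|\leq Ca^d.
\end{equation}

{\it Step 1. The kernel.} We show that, for some $\gamma\neq0$ and $d'\in(d,1)$,
\begin{equation}\label{eq:kernel}
|K_v(y)-\gamma H(y)|\leq CE_v(y),\quad\text{where }E_v(y):=(1+|y|)^{-d'}+a^{-d}.
\end{equation}
We may assume that $\ve<d$ in (D). Since $\me\xi=0$,
\[
1-\psi(\theta)=-\ii\theta\int_0^\infty\big((\eee^{\ii\theta r}-1)\mmp\{\xi>r\}-(\eee^{-\ii\theta r}-1)\mmp\{-\xi>r\}\big)\dd r.
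\]
By (D), this equals $c_0|\theta|^\alpha+O(|\theta|^{\alpha+\ve})$ with $c_0>0$. Moreover, $|\psi'(\theta)|\leq\me[|\xi|\min(2,|\theta\xi|)]\leq C|\theta|^{\alpha-1}$, $1-\varphi(\theta)=-\ii\theta\me\eta+O(|\theta|^{1+\ve})$ and $|\varphi'|\leq C$. Hence, for $0<|\theta|\leq\pi$ and with $\gamma_0:=\me\eta/c_0$,
\begin{equation}\label{eq:k}
k(\theta):=\frac{1-\varphi(\theta)}{1-\psi(\theta)}=-\ii\gamma_0\,\sign(\theta)|\theta|^{d-1}+k_1(\theta),
\end{equation}
where $|k_1(\theta)|\leq C|\theta|^{d-1+\ve}$ and $|k_1'(\theta)|\leq C|\theta|^{d-2}$.

Put $K_\infty(y):=(2\pi)^{-1}\int_{-\pi}^\pi\eee^{-\ii\theta y}k(\theta)\dd\theta$, which is a bounded function. For $y\neq0$, the first term in \eqref{eq:k} contributes
\[
-\frac{\gamma_0}{\pi}\int_0^\pi\sin(\theta y)\theta^{d-1}\dd\theta=\gamma H(y)+O(1/|y|),\qquad\gamma:=-\frac{\gamma_0}\pi\Gamma(d)\sin\frac{\pi d}2.
\]
To treat $k_1$, split the integral at $|\theta|=\theta_0:=|y|^{-1/(1+\ve)}$ and integrate by parts on the outer range. This gives the bound $C\theta_0^{d+\ve}+C|y|^{-1}\theta_0^{d-1}\leq C|y|^{-d'}$ with $d':=(d+\ve)/(1+\ve)$. Finally, $\hat K_v-k=(1-k)/(1+v(1-\psi))$, so that
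\begin{equation}\label{eq:Kinf}
\sup_y|K_v(y)-K_\infty(y)|\leq C\int_0^\infty\frac{\theta^{d-1}}{1+(a\theta)^\alpha}\dd\theta\leq Ca^{-d}.
\end{equation}
This proves \eqref{eq:kernel}.

{\it Step 2. Symmetrization.} For a finitely supported measure $\mu$ on $\mbZ$, define its Wolff potential by
\[
W\mu(z):=\sum_{y_1,y_2}\frac{\mu(y_1)\mu(y_2)}{(1+\max(|y_1-z|,|y_2-z|))^{2d}}\asymp\sum_{j\geq0}\big(2^{-jd}\mu[z-2^j,z+2^j]\big)^2.
\]
Comparing $z$ with a nearest point of the support of $\mu$, we see that
\begin{equation}\label{eq:maxpr}
\sup_{\mbZ}W\mu\leq4\max_{{\rm supp}\,\mu}W\mu.
\end{equation}
Let $\mathcal W(B)$ be the supremum of $\|\sigma\|$ over the measures $\sigma$ on $B$ with $W\sigma\leq1$ on $\mbZ$. We claim that
\[
\mathcal W(B)^{-2}\asymp\min_\mu\langle\mu,W\mu\rangle\asymp a^{-2d}J_v(B),
\]
where $\mu$ runs over the probability measures on $B$. One half of the first relation follows on taking $\mu=\sigma/\|\sigma\|$. For the other half, put $I:=\langle\mu,W\mu\rangle$. The restriction of $\mu/\sqrt{8I}$ to $\{W\mu\leq2I\}$ has mass at least $1/(2\sqrt{8I})$, and by \eqref{eq:maxpr} its potential is at most $1$. The second relation holds because the terms with $2^j>a$ contribute at most $Ca^{-2d}$, whereas $J_v(B)\geq c$ thanks to the term with $a/2<2^j\leq a$. It thus remains to prove that $\Cp_v(B)\asymp\mathcal W(B)$.

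Put
\begin{multline*}
\Lambda(y_1,y_2,y_3):=H(y_1-y_2)H(y_1-y_3)\\+H(y_2-y_1)H(y_2-y_3)+H(y_3-y_1)H(y_3-y_2).
\end{multline*}
For three distinct points with consecutive gaps $s$ and $t$, labelled so that $s\leq t$,
\[
\Lambda=\frac{s^d+t^d-(s+t)^d}{s^dt^d(s+t)^d}.
\]
The numerator lies between $(2-2^d)s^d$ and $s^d$, whence $\Lambda\asymp(s+t)^{-2d}$. If exactly two of the points coincide and the third is at distance $t$, then $\Lambda=t^{-2d}$. If all three coincide, then $\Lambda=0$. Therefore $P\mu(z):=\sum_{y_1,y_2}\Lambda(y_1,y_2,z)\mu(y_1)\mu(y_2)$ satisfies
\begin{equation}\label{eq:P}
P\mu(z)+\mu(z)^2\asymp W\mu(z),\qquad P\mu=(H*\mu)^2-2H*\big((H*\mu)\mu\big).
\end{equation}
The second relation is the definition of $\Lambda$ combined with the oddness of $H$.

{\it Step 3. The bound $\mathcal W(B)\leq C\,\Cp_v(B)$.} Let $\sigma$ be a measure on $B$ with $W\sigma\leq1$, and put $g:=H*\sigma$. Then $\sigma[z-r,z+r]\leq(1+r)^d$ for all $z$ and $r$. In particular,
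\begin{equation}\label{eq:Esigma}
\|\sigma\|\leq Ca^d,\qquad E_v*\sigma\leq C.
\end{equation}
The same growth bound implies that $|g(y)-g(z)|\leq C\log(2+|y-z|)$. Indeed, let $r=|y-z|\geq1$. Each dyadic scale up to $3r$ contributes at most $C$ to $g(y)$ and to $g(z)$. The points $y'$ with $|y'-z|>2r$ contribute at most $Cr\sum_{y'}|y'-z|^{-1-d}\sigma(y')\leq C$ to the difference.

By \eqref{eq:P}, $3\langle\sigma,g^2\rangle=\langle\sigma,P\sigma\rangle\leq C\|\sigma\|$, so that $\langle\sigma,|g|\rangle\leq C\|\sigma\|\leq Ca^d$. Together with the logarithmic bound and $d'>d$, this yields
\begin{equation}\label{eq:Eg}
E_v*(|g|\sigma)(z)\leq C(1+|g(z)|),\quad z\in\mbZ.
\end{equation}
By \eqref{eq:nuB} and \eqref{eq:kernel},
\begin{equation}\label{eq:Hnu}
|H*\nu|\leq C(1+E_v*\nu)\quad\text{on }B.
\end{equation}
Using \eqref{eq:P}, \eqref{eq:Hnu} and \eqref{eq:Eg} we obtain
\[
\langle\nu,g^2\rangle=\langle\nu,P\sigma\rangle-2\langle g\sigma,H*\nu\rangle\leq C\big(\|\nu\|+\|\sigma\|+\langle\nu,|g|\rangle\big).
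\]
Since $C|g|\leq(g^2+C^2)/2$, it follows that $\langle\nu,g^2\rangle\leq C(\|\nu\|+\|\sigma\|)$. Now \eqref{eq:nuB}, \eqref{eq:kernel} and \eqref{eq:Esigma} give
\[
c\|\sigma\|\leq\langle\sigma,K_v*\nu\rangle\leq C\langle\nu,|g|\rangle+C\|\nu\|\leq C\sqrt{\|\nu\|(\|\nu\|+\|\sigma\|)}.
\]
Hence $\|\sigma\|\leq C\|\nu\|\leq C\,\Cp_v(B)$.

{\it Step 4. A weak type inequality.} Let $\sigma$ be a measure on $\mbZ\cap[-Ma,Ma]$ with $W\sigma\leq1$, and let $\rho$ be a signed measure on $\mbZ$. We show that
\begin{equation}\label{eq:weak}
\sigma\{|H*\rho|>t\}\leq C\|\rho\|/t,\quad t>0.
\end{equation}
We may assume that $\rho\geq0$. Put $G:=\{K_v*\rho>t\}\cap{\rm supp}\,\sigma$. By Step 3, applied to $-G$, and Lemma \ref{lem:dual}(a),
\[
\sigma(G)\leq\mathcal W(G)=\mathcal W(-G)\leq C\,\Cp_v(-G)\leq C\|\rho\|/t.
\]
By \eqref{eq:Esigma} and Markov's inequality, $\sigma\{E_v*\rho>t\}\leq C\|\rho\|/t$. In view of \eqref{eq:kernel}, these two bounds give $\sigma\{\gamma H*\rho>t\}\leq C\|\rho\|/t$. Applying this to $\check\sigma$ and $\check\rho$ gives the same bound for $-\gamma H*\rho$, and \eqref{eq:weak} follows.

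{\it Step 5. The error term.} We show that
\begin{equation}\label{eq:error}
\langle\nu,E_v*\nu\rangle\leq C\|\nu\|.
\end{equation}
By \eqref{eq:nuB}, \eqref{eq:massD} and \eqref{eq:Kinf}, $K_\infty*\nu\leq C$ on $\mbZ$. For $r=2^j$, $j\geq0$, let $w$ be the shifted Fej\'er kernel on $\mbZ$ given by
\[
\hat w(\theta)=(1-r|\theta|)_+\exp(\ii\,\sign(\gamma_0)r\theta),\quad|\theta|\leq\pi.
\]
It is a probability measure, so that $\langle\nu,w*K_\infty*\nu\rangle\leq C\|\nu\|$. By Parseval's identity and \eqref{eq:k},
\[
\int_{|\theta|\leq1/r}(1-r|\theta|)\big(|\gamma_0|\sin(r|\theta|)-C|\theta|^\ve\big)|\theta|^{d-1}|\hat\nu(\theta)|^2\dd\theta\leq C\|\nu\|.
\]
Let $s_j$ be the integral of $|\theta|^{d-1}|\hat\nu(\theta)|^2$ over $2^{-j-2}<|\theta|\leq2^{-j-1}$. The sequence $(s_j)$ is bounded. Take $j\geq j_0$, where $j_0$ is a large constant. Then the integrand in the last display is nonnegative for $|\theta|>2^{-j-1}$, and therefore
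\[
cs_j\leq C\|\nu\|+C\sum_{l\geq j}2^{-l\ve}s_l.
\]
For $j_0$ large enough this implies that $\sup_{j\geq j_0}s_j\leq C\|\nu\|$. Summing over the dyadic ranges, we get $\int_{|\theta|\leq1/r}|\hat\nu|^2\leq Cr^{d-1}\|\nu\|$ for $r\geq2^{j_0+1}$. By Lemma \ref{lem:fejer} and monotonicity, $Q_\nu(r)\leq Cr^d\|\nu\|$ for all $r\geq1$. Now \eqref{eq:error} follows from \eqref{eq:massD} and
\[
\langle\nu,E_v*\nu\rangle\leq C\sum_{j\geq0}2^{-jd'}Q_\nu(2^j)+a^{-d}\|\nu\|^2.
\]

{\it Step 6. The bound $\Cp_v(B)\leq C\mathcal W(B)$.} Put $h:=H*\nu$. By \eqref{eq:Hnu}, \eqref{eq:error} and $E_v(0)\geq1$,
\begin{equation}\label{eq:L1}
\langle\nu,|h|\rangle+\langle\nu,\nu\rangle\leq C\|\nu\|.
\end{equation}
For $t>0$, put $B_t:=\{z\in B:t^2<W\nu(z)\leq4t^2\}$. According to \eqref{eq:P}, each $z\in B_t$ satisfies at least one of the inequalities
\[
\nu(z)>ct,\qquad|h(z)|>ct,\qquad|H*(h\nu)(z)|>ct^2.
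\]
By \eqref{eq:L1}, each of the first two holds on a set of $\nu$-measure at most $C\|\nu\|/t$. For the third, note that $\sigma:=\nu\1_{B_t}/(4t)$ satisfies $W\sigma\leq1$ by \eqref{eq:maxpr}. By \eqref{eq:weak} and \eqref{eq:L1}, the corresponding part of $B_t$ has $\nu$-measure at most $4t\cdot C\|h\nu\|/t^2\leq C\|\nu\|/t$.

Thus $\nu(B_t)\leq C\|\nu\|/t$. Summing over $t,2t,4t,\ldots$ we obtain $\nu\{W\nu>t^2\}\leq C\|\nu\|/t$. Fix a constant $t$ for which this is at most $\|\nu\|/2$. By \eqref{eq:maxpr}, the restriction of $\nu/(2t)$ to $\{W\nu\leq t^2\}$ has potential at most $1$. Hence $\mathcal W(B)\geq\|\nu\|/(4t)\geq c\,\Cp_v(B)$.

The proof of Theorem \ref{thm:geom} is complete.

\subsection{Proof of Corollary \ref{cor:ex}}

(a) We have $\mathcal N(v)^p=\sum_{2^j\leq a}(\kappa(2^j)/\kappa(a))^p$. If $d<0$, this sum is bounded by Potter's bound. If $d\geq0$, then for any fixed $n$ each of the last $n$ terms has lower limit at least $1$, so that the sum diverges.

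For a probability measure $\mu$ on $B$, we have $\sum_y\mu(y)^{1+p}\geq(\#B)^{-p}$. Hence $J_v(B)\geq(\mathcal N(v)/\#B)^p$, which gives the sufficient condition. The uniform distribution $\mu$ on $n_v$ points separated as in the statement satisfies $\mu[y-r,y+r]\leq C(1/n_v+r/a)$. Since $r\kappa(r)$ has a positive index,
\[
J_v(A_v^M)\leq C\Big(\frac{\mathcal N(v)}{n_v}\Big)^p+C\sum_{2^j\leq a}\Big(\frac{2^j\kappa(2^j)}{a\kappa(a)}\Big)^p\leq C.
\]

(b) Suppose that the integral in \eqref{eq:wolff} is finite for some $\mu$. Let $\mu_v$ be the image of $\mu$ under $z\mapsto\lfloor az\rfloor$. For $y=\lfloor az\rfloor$, we have $\mu_v[y-2^j,y+2^j]\leq\mu[z-2^{j+1}/a,z+2^{j+1}/a]$. Comparing the dyadic sum with the integral, we see that $J_v(F_v)$ is bounded.

Conversely, suppose that $J_v(F_v)$ is bounded along a sequence. Along a subsequence, the images of the minimizers under $y\mapsto y/a$ converge weakly to a probability measure $\mu$ on $F$. For these images, the integral in \eqref{eq:wolff} taken over $r\in[1/a,1/2]$ is bounded. The quantity $\int(\mu(z-r,z+r))^p\mu(\dd z)$ is the $\mu^{\otimes(p+1)}$-measure of an open set, and so it is lower semicontinuous in $\mu$. By Fatou's lemma, \eqref{eq:wolff} fails for $\mu$. \qed

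\subsection{Proof of Theorem \ref{thm:skew}}

Put $b_v:=v\mmp\{|\eta|>a\}\asymp a\kappa(a)$. Then $b_v\to\infty$ and $\Phi_v/b_v\to\Phi$ locally uniformly. Fix $\lambda>0$ and put
\[
k_v(\theta):=\frac{\lambda+\Phi_v(\theta)}{b_v(\lambda+\Psi_v(\theta))}\1_{\{|\theta|\leq\pi a\}}.
\]
This function converges to $\Phi(\theta)/(\lambda+|\theta|^\alpha)$ locally uniformly. By the first inequality in \eqref{eq:symbol} and Potter's bound, there is $\delta>0$ such that
\begin{equation}\label{eq:major}
|k_v(\theta)|\leq\begin{cases}C(1+|\theta|)^{-1-\delta},&\text{if }\beta<\alpha-1,\\ C(1+|\theta|)^{d-1},&\text{if }\kappa(r)\asymp r^{-d}.\end{cases}
\end{equation}
Denote by $\nu_v$ the image of $b_v\nu$ under $y\mapsto y/a$, where $\nu$ is the measure from Lemma \ref{lem:basic}. Equation \eqref{eq:conv} becomes
\begin{equation}\label{eq:scaled}
a\,m(y)+\frac1{2\pi}\int_\mr\eee^{-\ii\theta y/a}k_v(\theta)\hat\nu_v(\theta)\dd\theta=a\,(u_{v,\lambda}*\chi)(y),\quad y\in\mbZ.
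\end{equation}
Whenever $\nu_v$ is concentrated on a fixed bounded interval, \eqref{eq:mass} and Lemma \ref{lem:sector}(a), with $v/\lambda$ in place of $v$, give
\begin{equation}\label{eq:bounds}
\|\nu_v\|\leq C,\qquad\int_\mr|k_v(\theta)|\,|\hat\nu_v(\theta)|^2\dd\theta\leq C.
\end{equation}

In the first three steps we assume that one of the following holds:
\begin{itemize}
\item[(i)] $\beta<\alpha-1$ and $A_v/a\to F$ in the Hausdorff metric;
\item[(ii)] $\kappa(r)\asymp r^{-d}$ and $A_v=F_v$.
\end{itemize}
For any $\Phi$, condition (ii) can be met by choosing $\xi$ and $\eta$ whose tails are asymptotic to powers. Hence this assumption is no restriction for part (a).

\smallskip
{\it Step 1. Test measures.} For each $\mu\in\mathcal M(F)$ we find measures $\mu_v$ on $A_v/a$ which converge weakly to $\mu$ and satisfy
\begin{equation}\label{eq:tails}
\lim_{T\to\infty}\limsup_{v\to\infty}\int_{|\theta|>T}|k_v(\theta)|\,|\hat\mu_v(\theta)|^2\dd\theta=0.
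\end{equation}
Under (i), move each point of $F$ to a nearest point of $A_v/a$. Then \eqref{eq:tails} is immediate from \eqref{eq:major}. Under (ii), let $\mu_v$ be the image of $\mu$ under $z\mapsto\lfloor az\rfloor/a$. Then $Q_{\mu_v}(r)\leq Q_\mu(r+1/a)$. By Lemma \ref{lem:fejer}, $\int_{|\theta|\leq R}|\hat\mu_v|^2\leq C\int_{|\theta|\leq R}|\hat\mu|^2$ for $R\leq2\pi a$. By \eqref{eq:major}, the integral in \eqref{eq:tails} is at most
\[
C\sum_{j:\,2^j\geq T}2^{j(d-1)}\int_{|\theta|\leq2^j}|\hat\mu(\theta)|^2\dd\theta.
\]
This is the tail of a convergent series, because $d-1=\beta-\alpha<0$ and $\mu\in\mathcal M(F)$.

\smallskip
{\it Step 2. Convergence of the measures $\nu_v$.} Take $\tau=\infty$ and start $Y_v/a$ at $x_v\in a^{-1}\mbZ$, where $x_v\to x\in[-\infty,\infty]$. We put $u_\lambda(\pm\infty):=0$. Let $\nu'$ be a weak limit point of $\nu_v$. By \eqref{eq:bounds} and Fatou's lemma, $\nu'\in\mathcal M(F)$. Since $m$ vanishes on $A_v$, integrating \eqref{eq:scaled} against $\mu_v$ gives
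\[
\frac1{2\pi}\int_\mr k_v(\theta)\hat\nu_v(\theta)\overline{\hat\mu_v(\theta)}\dd\theta=\int a\,u_{v,\lambda}(az-ax_v)\mu_v(\dd z).
\]
The right-hand side converges by Lemma \ref{lem:green}. On the left-hand side, the integrand converges locally uniformly. The range $|\theta|>T$ is negligible by the Cauchy--Schwarz inequality, \eqref{eq:bounds} and \eqref{eq:tails}. Thus $\nu'$ solves \eqref{eq:balayage}.

If $\nu''$ is another solution, subtract the two equations and use $\nu'$ and $\nu''$ as test measures. This gives
\[
\int_\mr\frac{{\rm Re}\,\Phi(\theta)}{\lambda+|\theta|^\alpha}|\hat\nu'(\theta)-\hat\nu''(\theta)|^2\dd\theta=0,
\]
whence $\nu'=\nu''$. Therefore \eqref{eq:balayage} has a unique solution $\nu_{\lambda,x}$, the measures $\nu_v$ converge weakly to it, and $\nu_{\lambda,\pm\infty}=0$.

\smallskip
{\it Step 3. The limit process.} With $f_\theta(z)=\eee^{\ii\theta z}$ as before, \eqref{eq:fourier2} and Step 2 show that
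\[
R^v_\lambda f_\theta(x_v)-\frac{\eee^{\ii\theta x_v}-\Phi(\theta)\hat\nu_{\lambda,x}(\theta)}{\lambda+|\theta|^\alpha}~\to~0,\quad v\to\infty.
\]
For finite $x$, L\'evy's continuity theorem implies that the probability measures $\lambda R_\lambda^v(x_v,\cdot)$ converge weakly to a probability measure $\lambda R_\lambda(x,\cdot)$. The Fourier transform of $R_\lambda(x,\cdot)$ is the right-hand side of \eqref{eq:resF}. For $x=\pm\infty$, the same measures shifted by $-x_v$ are tight, so that $R^v_\lambda f(x_v)\to0$ for $f\in C_0(\mr)$. Since the $x_v$ are arbitrary, it follows that $R_\lambda f\in C_0(\mr)$ and
\begin{equation}\label{eq:unif}
\lim_{v\to\infty}\sup_{a^{-1}\mbZ}|R^v_\lambda f-R_\lambda f|=0,\quad f\in C_0(\mr).
\end{equation}
In particular, the positive operators $R_\lambda$ inherit the resolvent equation.

We now check that their common range is dense in $C_0(\mr)$. Fix $x\in\mr$. The measures $\nu_v$ decrease in $\lambda$, and hence $\nu_{\lambda,x}$ decreases to a measure $\nu_\infty$ on $F$ as $\lambda\to\infty$. By \eqref{eq:resF} and L\'evy's continuity theorem, $\lambda R_\lambda(x,\cdot)$ converges weakly to a probability measure $\rho$ with $\hat\rho=f_x-\Phi\hat\nu_\infty$. We rewrite this as
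\[
\hat\nu_\infty=\frac{f_x-\hat\rho+\hat\nu_\infty}{1+\Phi}.
\]
The function $1/(1+\Phi)$ is the characteristic function of a $\beta$-stable process evaluated at an independent exponential time, which has an absolutely continuous distribution. Hence $\nu_\infty$ is absolutely continuous. As $F$ is a Lebesgue null set, $\nu_\infty=0$ and $\rho=\delta_x$.

So $\lambda R_\lambda f\to f$ boundedly and pointwise for $f\in C_0(\mr)$. A signed measure that annihilates the range of $R_\lambda$ is therefore zero, and the range is dense. By the Hille--Yosida theorem, $(R_\lambda)$ is the resolvent of a Feller process $U^F_{\alpha,\beta}$. This process is conservative because $\lambda R_\lambda1=1$.

By \eqref{eq:unif} and Proposition \ref{prop:res}, $Z_v\Rightarrow U^F_{\alpha,\beta}$ under (i) or (ii). This proves part (c). It also proves the sufficiency in part (b). Indeed, under \eqref{eq:kur} the sets $A_v^M$ satisfy (i) for every $M>\max_{z\in F}|z|$, and we can localize.

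\smallskip
{\it Step 4. Special cases.} Since $u_\lambda>0$, equation \eqref{eq:balayage} shows that $\nu_{\lambda,x}=0$ if, and only if, $\mathcal M(F)=\{0\}$. By \eqref{eq:resF}, this is exactly when $U^F_{\alpha,\beta}$ coincides with $U_\alpha$.

Let $F=\{0\}$ and $\beta<\alpha-1$. Recall that $h(x):=\me_x\eee^{-\lambda\sigma_0}=u_\lambda(x)/u_\lambda(0)$, see Corollary 18 in Chapter II of \cite{Bertoin}. We have $\Phi(\theta)=\beta\int(1-\eee^{\ii\theta y})\eta^\ast(\dd y)$. By Fubini's theorem,
\[
\frac1{2\pi}\int_\mr\frac{\Phi(\theta)}{\lambda+|\theta|^\alpha}\dd\theta=u_\lambda(0)I,\qquad I:=\beta\int_\mr(1-h(y))\eta^\ast(\dd y).
\]
Hence $\nu_{\lambda,x}=(h(x)/I)\delta_0$. On the other hand, $V_\lambda f_\theta=(f_\theta-h)/(\lambda+|\theta|^\alpha)$ and $\lambda V_\lambda1=1-h$. Substituting these into \eqref{eq:RES} gives $(\eee^{\ii\theta x}-\Phi(\theta)h(x)/I)/(\lambda+|\theta|^\alpha)$, which agrees with \eqref{eq:resF}. This completes the proof of part (a).

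\smallskip
{\it Step 5. Necessity in part (b).} Let $\beta<\alpha-1$ and suppose that $Z_v\Rightarrow Y$ for some process $Y$. Every sequence $v\to\infty$ has a subsequence along which \eqref{eq:kur} holds with $F$ replaced by some closed set $F'$, possibly empty or unbounded. We show that $F'$ is determined by the distribution of $Y$. This is enough, because we already know that the membranes $F_v$ produce the limit $U^F_{\alpha,\beta}$ and have the limit set $F$.

Take a regular $L>|x|$ and $\lambda=1$, and let $\tau$ be the exit time of $Y_v$ from $(-La,La)$. By \eqref{eq:bounds}, along a further subsequence $\nu_v$ converges weakly to a measure $\nu'$ on $F'$. Also, $\hat\chi(\theta/a)\to\eee^{\ii\theta x}-\hat\rho(\theta)$, where $\rho$ is a measure on $\{|z|\geq L\}$. Dominated convergence applies in the Fourier integrals in \eqref{eq:scaled}, by \eqref{eq:major} and Lemma \ref{lem:green}. It gives $\sup_y|a\,m(y)-q(y/a)|\to0$, where $q$ is the continuous function determined by
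\begin{equation}\label{eq:q}
(1+|\theta|^\alpha)\hat q(\theta)+\Phi(\theta)\hat\nu'(\theta)=\eee^{\ii\theta x}-\hat\rho(\theta).
\end{equation}
The function $q$ is nonnegative and vanishes on $F'$. Since $\|\nu\|\leq C/b_v\to0$, it is the density of the discounted occupation measure of $Y$ up to the exit from $(-L,L)$. In particular, $q\not\equiv0$, and $q$ depends only on $L$ and the distribution of $Y$. As $L$ can be taken arbitrarily large, it remains to prove that $q>0$ on $G:=(-L,L)\setminus F'$.

This is a strong maximum principle. Let $\mathcal L_\alpha$ and $\mathcal L_\beta$ be the generators of the L\'evy processes with exponents $|\theta|^\alpha$ and $\Phi$. If $f\geq0$ is smooth with compact support in $G$, then $\mathcal L_\beta f\geq0$ on $F'$, and \eqref{eq:q} gives
\[
\int_\mr q(z)(f-\mathcal L_\alpha f)(z)\dd z=f(x)+\int_{F'}\mathcal L_\beta f\,\dd\nu'\geq0.
\]
Suppose that $q(z_0)=0$ for some $z_0\in G$, and choose $f$ as above with $f\leq f(z_0)=1$. Let $q_\ve$ be the convolution of $q$ with a smooth probability density supported in $[-\ve,\ve]$. For small $\ve$, the last display shows that $\mathcal L_\alpha q_\ve\leq q_\ve$ on the support of $f$.

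Fix $t>0$. For small $\ve$, the function $w:=q_\ve-tf$ attains a negative minimum at a point $z_1$ of the support of $f$. Then $q_\ve(z_1)<t$, and so $\mathcal L_\alpha w(z_1)\leq t(1+\sup|\mathcal L_\alpha f|)$. On the other hand,
\[
\mathcal L_\alpha w(z_1)=c\int_\mr\frac{w(z)-w(z_1)}{|z-z_1|^{1+\alpha}}\dd z\geq c\int_\mr\frac{w(z)-w(z_1)}{(L+|z|)^{1+\alpha}}\dd z\geq c\int_\mr\frac{q_\ve(z)-t}{(L+|z|)^{1+\alpha}}\dd z.
\]
Letting $\ve\to0$ and then $t\to0$, we obtain $q\equiv0$, a contradiction.

The proof of Theorem \ref{thm:skew} is complete.

\end{document}
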